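\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\DeclareMathAlphabet{\mathbfsf}{\encodingdefault}{\sfdefault}{bx}{n}
\newcommand{\ds}[1]{\mathbfsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]%
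{\begin{taller}{\normalfont\bfseries #1}\normalfont}%
{\end{taller}}

\title{Restriction species and chains of lower sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of G\'alvez-Carrillo, Kock and Tonks
  that directed restriction species embed fully faithfully into decomposition
  spaces CULF over layered finite posets, and ordinary restriction species
  into those CULF over layered finite sets. The species may be arbitrary
  groupoid-valued pseudo-functors, with pseudo-natural morphisms. One formula
  gives all the simplicial operators, and a morphism of species is read off
  from a simplicial map by looking at two kinds of edges. Maps of
  decomposition spaces are here strict simplicial maps. We show that this
  proviso is needed: if pseudo-simplicial maps are admitted, the theorem
  remains true for set-valued species but is false for groupoid-valued ones.
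  We determine exactly which pseudo-simplicial maps come from morphisms of
  species.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Decomposition spaces~\cite{GKT1}, or $2$-Segal spaces~\cite{DK}, are
simplicial groupoids satisfying an exactness condition that yields an
incidence coalgebra. Many examples come from structures that can be restricted
to parts of their underlying set. Schmitt~\cite{Schmitt} formalised these as
{\em restriction species}: presheaves on the category $\I$ of finite sets and
injections. To cover rooted forests and similar examples, G\'alvez-Carrillo,
Kock and Tonks~\cite{GKT} introduced {\em directed restriction species}:
presheaves on the category $\C$ of finite posets and convex maps. Their main
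theorem \cite[Theorems 11.4 and 11.5]{GKT} embeds both notions into
decomposition spaces.

In \cite{GKT} the embedding is constructed in stages, through two-sided
fibrations, sesquicartesian fibrations, and diagrams on a category of convex
correspondences. A second route indicated there checks nine families of
simplicial identities and then applies the decalage criterion for
decomposition spaces. Fully faithfulness is derived from a cube of functors
relating the two decalages to fat nerves.

The purpose of this note is to prove the theorem straight from the
definitions. Write $\ds C$ and $\ds I$ for the simplicial groupoids of layered
finite posets and layered finite sets (\ref{layered}).

\medskip

\noindent{\bf Theorem~\ref{thm:main}.}
{\em Taking layered structures defines a fully faithful functor from directed
restriction species to decomposition spaces CULF over $\ds C$. It restricts to
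a fully faithful functor from restriction species to decomposition spaces CULF
over $\ds I$.}

\medskip

The proof has three steps. A layering is written as a chain of lower sets
$P_\bullet$, on which every map $\alpha$ of ordinals acts by
$P_i\mapsto P_{\alpha(i)}\smallsetminus P_{\alpha(0)}$; this replaces the
simplicial identities by one cancellation. The decomposition-space axiom then
says that one chain can be spliced into another. Finally, a simplicial map
over $\ds C$ is determined in degree $1$, because it commutes with long edges,
and it respects restriction, because every convex subset is the middle edge of
a $3$-simplex. Sections~\ref{sec:layered} and~\ref{sec:ff} contain these
steps; the first two sections are preliminaries.

One point in the statement needs care. As in \cite{GKT}, our species are
groupoid-valued pseudo-functors, and their morphisms are pseudo-natural
transformations. Our decomposition spaces and the maps between them are
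strict. The conventions of \cite{GKT} also allow pseudo-simplicial maps, and
{\em with that reading the theorem is false} for groupoid-valued species. The
last section settles this reading completely:

\medskip

\noindent{\bf Theorem.}
(Corollary~\ref{cor:weak} and Propositions~\ref{prop:counter}
and~\ref{prop:criterion}.)
{\em Admit pseudo-simplicial maps. The functor is still bijective on $2$-cells,
and fully faithful on set-valued species, but it is not full on groupoid-valued
species. A pseudo-simplicial map comes from a morphism of species precisely
when its restriction constraint at a convex subset $K$ does not depend on how
$K$ is presented as a difference of lower sets.}

\medskip

\noindent{\bf Earlier work.}
The simplicial groupoids themselves are those of \cite{GKT}. Chains of lower
sets, the description of convex subsets as middle layers, and the gluing of
layerings all occur there (6.11, 6.3 and the proof of 10.5), within the longer
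argument. Our formula for the operators is modelled on Waldhausen's
$S_\bullet$-construction~\cite{Waldhausen}; Bergner et al.~\cite{trees} use
such chains for the $2$-Segal set of a single rooted tree. Comparing the middle
and long edges of a $3$-simplex is the idea behind the classification of CULF
maps by edgewise subdivision, due to Kock and Spivak~\cite{KS} and Hackney and
Kock~\cite{HK}. The splitting in \ref{plus} is a variant of
Giraud's~\cite[Ch.~I]{Giraud}. No theorem from these papers is used in our
proofs. The theory of sesquicartesian fibrations in \cite{GKT}, which has other
uses, is bypassed and not reproved. References to \cite{GKT} follow the
numbering of the arXiv version of August 2017.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposition spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}{Simplicial groupoids.}
  Let $\Delta$ be the category of ordinals $[n]=\{0<\dots<n\}$ and monotone
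  maps. A {\em simplicial groupoid} is a functor $X:\Delta\op\to\Grpd$; we
  write $\alpha^*:X_n\to X_m$ for the action of $\alpha:[m]\to[n]$. A {\em
  simplicial map} $F:X\to Y$ is a natural transformation. A {\em $2$-cell}
  $\theta:F\Rightarrow F'$ is a family of natural isomorphisms
  $\theta_n:F_n\Rightarrow F'_n$ with $\alpha^*\theta_n=\theta_m\alpha^*$.
  For $X$ and $Y$ over $B$, let $\Map_{/B}(X,Y)$ be the groupoid of simplicial
  maps over $B$ and $2$-cells over identities.

  We use the standard fact that a strict pullback of groupoids along an
  iso-fibration (a functor along which isomorphisms lift) is a homotopy
  pullback.
\end{blanko}

\begin{blanko}{Decomposition spaces and CULF maps \cite{GKT1}.}
  A map $\gamma:[m]\to[n]$ is {\em active} (or generic) if $\gamma(0)=0$ and
  $\gamma(m)=n$. The {\em inert} (or free) maps are the translations
  $\varepsilon:[m]\to[a{+}m{+}b]$, $i\mapsto a+i$. The pushout of $\gamma$ and
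  $\varepsilon$ consists of the translation
  $\varepsilon':[n]\to[a{+}n{+}b]$ by $a$ and the active map
  $\gamma':[a{+}m{+}b]\to[a{+}n{+}b]$ given by
  $$
  \gamma'(i)=i,\qquad \gamma'(a+j)=a+\gamma(j),\qquad \gamma'(a+m+k)=a+n+k
  $$
  for $i\in[a]$, $j\in[m]$, $k\in[b]$. A simplicial groupoid $X$ is a {\em
  decomposition space} if all the resulting squares
  \begin{equation}\label{eq:square}
  \vcenter{\xymatrix{
    X_{a+n+b}\ar[r]^-{\varepsilon'^*}\ar[d]_{\gamma'^*} & X_n\ar[d]^{\gamma^*}\\
    X_{a+m+b}\ar[r]_-{\varepsilon^*} & X_m
  }}
  \end{equation}
  are homotopy pullbacks. A simplicial map is {\em CULF} if its naturality
  squares at active maps are homotopy pullbacks.

  The {\em long edge} $\lambda_n:[1]\to[n]$ is the unique active map. The {\em
  middle edge} $\mu:[1]\to[3]$ is the map with image $\{1,2\}$.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
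\section{Directed restriction species}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}{Convex maps.}
  Subsets of a poset $P$ carry the induced order. A subset $D$ is a {\em lower
  set} if $p\le q\in D$ implies $p\in D$. A subset $K$ is {\em convex} if
  $p\le q\le r$ with $p,r\in K$ implies $q\in K$. A {\em convex map} is an
  isomorphism onto a convex subset, and $\C$ is the category of finite posets
  and convex maps. The discrete posets form the full subcategory $\I$.
\end{blanko}

\begin{lemma}\label{lem:convex}
  A subset $K\subset P$ is convex if and only if $K=E\smallsetminus D$ for some
  lower sets $D\subset E$.
\end{lemma}

\begin{proof}
  If $p\le q\le r$ with $p,r\in E\smallsetminus D$, then $q\in E$ because
  $r\in E$, and $q\notin D$ because $p\notin D$. Conversely, let $K$ be convex
  and let $E$ be the lower set it generates. If $p\le q\in E\smallsetminus K$,
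  then $q$ lies below an element of $K$, so $p\notin K$ by convexity. Hence
  $D=E\smallsetminus K$ is a lower set.
\end{proof}

\begin{blanko}{Species.}
  A {\em directed restriction species} (for short, a {\em species}) is a
  pseudo-functor $\C\op\to\Grpd$. As in \cite{GKT}, we present it as a right
  fibration $\R\to\C$. This means that every convex map into the underlying
  poset of an object $x\in\R$ lifts to an arrow into $x$, and that all arrows
  of $\R$ are cartesian. In particular, arrows over isomorphisms are
  invertible. Pseudo-natural transformations and modifications become functors
  over $\C$ and natural transformations over identities; these form a groupoid
  $\Map(\R,\SS)$. A species is {\em set-valued} if every arrow over an identity
  is an identity.

  An ordinary {\em restriction species} is a right fibration over $\I$. Since
  subsets of discrete posets are discrete and convex, this is the same as a
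  species all of whose underlying posets are discrete.
\end{blanko}

\begin{blanko}{Splittings.}\label{split}
  A {\em splitting} of $\R$ chooses, for each $x$ over $P$ and each convex
  $K\subset P$, an arrow $\iota:x|K\to x$ over the inclusion of $K$, in such a
  way that the chosen arrows include the identities and are closed under
  composition. We call them {\em inclusions}. A strict functor
  $\C\op\to\Grpd$ comes with a splitting, and a set-valued species has exactly
  one.

  Since inclusions are cartesian, every arrow of a split species factors
  uniquely as $\iota\circ\sigma$, with $\sigma$ invertible and $\iota$ an
  inclusion. For an isomorphism $\sigma:x\to x'$, define the isomorphism
  $\sigma|K:x|K\to x'|\sigma K$ by
  \begin{equation}\label{eq:commute}
  \sigma\circ\iota=\iota\circ(\sigma|K).
  \end{equation}
  By uniqueness, this operation preserves composites and identities, and
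  $\sigma|P=\sigma$ and $(\sigma|K)|L=\sigma|L$, just as for objects.

  A morphism of split species is {\em split} if it preserves inclusions; it
  then commutes with restriction of objects and of isomorphisms. The split
  morphisms form a full subgroupoid
  $\Map^{\mathrm{sp}}(\R,\SS)\subset\Map(\R,\SS)$.
\end{blanko}

\begin{blanko}{The canonical split model.}\label{plus}
  Let $\R$ be any species, and let $\Conv(P)$ be the poset of convex subsets
  of $P$. An object of $\R^+$ over $P$ is a functor $\xi:\Conv(P)\to\R$ over
  $\C$. An arrow from $\xi$ over $P$ to $\xi'$ over $P'$ is an arrow
  $\xi(P)\to\xi'(P')$ in $\R$. Evaluation $e:\R^+\to\R$, $\xi\mapsto\xi(P)$, is
  fully faithful by definition. It is surjective on objects: given $x$, choose
  a lift $\xi(K)\to x$ of each $K\subset P$, taking the identity for $K=P$;
  cartesianness supplies the arrows between the lifts. So $\R^+$ is a species
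  and $e$ is an equivalence over $\C$. It is an isomorphism when $\R$ is
  set-valued, and then we identify $\R^+$ with $\R$.

  The species $\R^+$ is split: $\xi|K$ is the restriction of $\xi$ to
  $\Conv(K)$, with inclusion $\xi(K\subset P)$. Any morphism $f:\R\to\SS$
  induces a split morphism $f^+:\xi\mapsto f\circ\xi$, and $2$-cells are carried
  along in the same way. This is functorial, and $ef^+=fe$.
\end{blanko}

\begin{lemma}\label{lem:plus}
  The functor $\Map(\R,\SS)\to\Map^{\mathrm{sp}}(\R^+,\SS^+)$, $f\mapsto f^+$,
  is an equivalence.
\end{lemma}

\begin{proof}
  Since $ef^+=fe$ and both functors $e$ are equivalences, it is an equivalence
  onto $\Map(\R^+,\SS^+)$. Hence it is an equivalence onto any full subgroupoid
  containing its image.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decomposition space of layered structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
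\label{sec:layered}

\begin{blanko}{Layered structures.}\label{layered}
  An {\em $n$-layering} of a finite poset $P$ is a chain of lower sets
  $$
  \varnothing=P_0\subset P_1\subset\dots\subset P_n=P,
  $$
  with repetitions allowed. For a split species $\R$, let $\ds R_n$ be the
  groupoid of pairs $(x,P_\bullet)$, where $x\in\R$ and $P_\bullet$ is an
  $n$-layering of its underlying poset. The arrows are the isomorphisms of $\R$
  that preserve the layerings. Thus $\ds R_1$ is $\R^\iso$, the maximal
  subgroupoid of $\R$.

  For $\alpha:[m]\to[n]$, put $K=P_{\alpha(m)}\smallsetminus P_{\alpha(0)}$,
  which is convex by Lemma~\ref{lem:convex}, and define
  \begin{equation}\label{eq:action}
  \alpha^*(x,P_\bullet)=
  \big(x|K,\;P_{\alpha(\bullet)}\smallsetminus P_{\alpha(0)}\big),
  \qquad \alpha^*\sigma=\sigma|K.
  \end{equation}
  Identities act trivially. We have $\beta^*\alpha^*=(\alpha\beta)^*$ because
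  restriction is transitive and
  $$
  (P_{\alpha\beta(i)}\smallsetminus P_{\alpha(0)})\smallsetminus
  (P_{\alpha\beta(0)}\smallsetminus P_{\alpha(0)})
  =P_{\alpha\beta(i)}\smallsetminus P_{\alpha\beta(0)}.
  $$
  So $\ds R$ is a simplicial groupoid. A split morphism $f:\R\to\SS$ induces a
  simplicial map $\ds f:(x,P_\bullet)\mapsto(fx,P_\bullet)$.

  The species $\C$ and $\I$ give the simplicial groupoids $\ds C$ and $\ds I$,
  and the split morphism $\R\to\C$ gives a projection $\ds R\to\ds C$.
\end{blanko}

\begin{prop}\label{prop:decomp}
  For every split species $\R$, the simplicial groupoid $\ds R$ is a
  decomposition space. For every split morphism $f$, the map $\ds f$ is CULF.
\end{prop}

\begin{proof}
  If $\gamma:[m]\to[n]$ is active, then
  $\gamma^*(x,P_\bullet)=(x,P_{\gamma(\bullet)})$ and $\gamma^*\sigma=\sigma$.
  Layerings can be transported along isomorphisms, so $\gamma^*$ is an
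  iso-fibration. It therefore suffices to show that the squares in question
  are strict pullbacks. For the naturality square of $\ds f$ at $\gamma$ this
  is immediate: $\gamma^*$ changes only the layering, and $\ds f$ changes only
  the structure.

  Consider \eqref{eq:square}. An object of the strict pullback consists of
  $(x,P_\bullet)\in\ds R_{a+m+b}$ and an $n$-layering $K_\bullet$ of
  $K=P_{a+m}\smallsetminus P_a$ such that
  $K_{\gamma(j)}=P_{a+j}\smallsetminus P_a$ for all $j\in[m]$. If
  $(x,Q_\bullet)\in\ds R_{a+n+b}$ maps to this object, then necessarily
  $$
  Q_i=P_i,\qquad Q_{a+j}=P_a\cup K_j,\qquad Q_{a+n+k}=P_{a+m+k}
  $$
  for $i\in[a]$, $j\in[n]$, $k\in[b]$. Conversely, these formulae define a
  chain, since $K_0=\varnothing$ and $K_n=K$. Each $P_a\cup K_j$ is a lower
  set: an element below a point of $K_j$ lies in $P_{a+m}=P_a\cup K$, and if it
  lies in $K$ then it lies in $K_j$. As $Q_{a+\gamma(j)}=P_{a+j}$, the pair
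  $(x,Q_\bullet)$ has the required images. So the comparison functor is
  bijective on objects.

  An arrow of the strict pullback is an isomorphism $\sigma$ that preserves
  the chains $P_\bullet$ and whose restriction preserves the chains
  $K_\bullet$. This says exactly that $\sigma$ preserves the chains
  $Q_\bullet$.
\end{proof}

\begin{blanko}{The functor $\Psi$.}\label{Psi}
  For an arbitrary species $\R$, let $\Psi\R\to\ds C$ be the result of applying
  \ref{layered} to $\R^+$.

  This is a strict model of the construction in \cite[10.10]{GKT}. Indeed, a
  chain $P_\bullet$ is the same as a monotone map $\ell:P\to\{1,\dots,n\}$,
  through $P_i=\ell^{-1}\{1,\dots,i\}$. Under \eqref{eq:action}, inner faces
  merge adjacent layers, degeneracies insert an empty layer, and outer faces
  discard an outer layer and restrict the structure. So $\ds C$ and $\ds I$ are
  the simplicial groupoids so named in \cite{GKT}. The functor $e$ gives
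  equivalences $(\Psi\R)_n\simeq\ds C_n\times_{\ds C_1}\R^\iso$, which respect
  the operators up to the unique comparisons between cartesian lifts.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fully faithfulness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:ff}

\begin{prop}\label{prop:ff}
  For split species $\R$ and $\SS$, the assignment $f\mapsto\ds f$ is an
  isomorphism of groupoids
  $$
  \Map^{\mathrm{sp}}(\R,\SS)\;\cong\;\Map_{/\ds C}(\ds R,\ds S).
  $$
  In particular, every simplicial map $\ds R\to\ds S$ over $\ds C$ is CULF.
\end{prop}

\begin{proof}
  Let $F:\ds R\to\ds S$ be a simplicial map over $\ds C$, and put
  $g=F_1:\R^\iso\to\SS^\iso$. The projection to $\ds C$ remembers the layering
  of a simplex, and the long edge remembers its structure. As $F$ commutes with
  both,
  \begin{equation}\label{eq:long}
  F_n(x,P_\bullet)=(gx,P_\bullet),\qquad F_n\sigma=g\sigma.
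  \end{equation}
  Let $x$ lie over $P$, and write a convex subset of $P$ as
  $K=E\smallsetminus D$ by Lemma~\ref{lem:convex}. The $3$-simplex
  $z=(x,\,\varnothing\subset D\subset E\subset P)$ has middle edge $x|K$. Any
  isomorphism $\sigma$ out of $x$ defines an arrow out of $z$, with middle edge
  $\sigma|K$. As $F$ commutes with $\mu^*$,
  \begin{equation}\label{eq:middle}
  g(x|K)=(gx)|K,\qquad g(\sigma|K)=(g\sigma)|K.
  \end{equation}

  A split morphism $f$ extending $g$ must be given by $fx=gx$ and
  $f(\iota\circ\sigma)=\iota\circ g\sigma$. By unique factorisation and
  \eqref{eq:middle}, these formulae are well defined. They preserve identities
  and lie over $\C$. They preserve composition, because by \eqref{eq:commute}
  composites in both species are computed by
  $$
  (\iota\circ\sigma)\circ(\iota'\circ\tau)=\iota''\circ\big((\sigma|L)\circ\tau\big),
  $$
  where $\iota'$ is the inclusion over $L$, and $g$ commutes with composition
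  and restriction. By \eqref{eq:long} we have $\ds f=F$. So $f\mapsto\ds f$ is
  bijective on objects.

  The same two edges deal with $2$-cells $\theta:\ds f\Rightarrow\ds f'$.
  Compatibility with long edges says that
  $\theta_n(x,P_\bullet)=\theta_1(x)$. Given this, compatibility with all
  operators says that $\theta_1(x|K)=\theta_1(x)|K$ for every convex $K$, since
  each occurs as a middle edge. By \eqref{eq:commute}, this means that
  $\theta_1$, already natural in isomorphisms, is natural in inclusions. Thus
  the $2$-cells are precisely the natural transformations $f\Rightarrow f'$
  over identities.
\end{proof}

\begin{theorem}\label{thm:main}
  The construction $\Psi$ is a functor from directed restriction species to
  decomposition spaces CULF over $\ds C$, and it is fully faithful: for all
  $\R$ and $\SS$,
  $$
  \Psi:\Map(\R,\SS)\longrightarrow\Map_{/\ds C}(\Psi\R,\Psi\SS)
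  $$
  is an equivalence of groupoids, and every map on the right is CULF. The same
  holds for ordinary restriction species, with $\ds I$ in place of $\ds C$.
\end{theorem}

\begin{proof}
  The first assertion is Proposition~\ref{prop:decomp}. The displayed functor
  is the equivalence of Lemma~\ref{lem:plus} followed by the isomorphism of
  Proposition~\ref{prop:ff}.

  If $\R$ is an ordinary restriction species, then $\R\to\I$ is a morphism of
  species, so $\Psi\R\to\ds I$ is CULF. Each $\ds I_n$ is a subgroupoid of
  $\ds C_n$, so a map or $2$-cell lies over $\ds I$ if and only if it lies over
  $\ds C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks on strictness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof of the theorem is complete. We now examine what happens when more
maps of decomposition spaces are allowed.

\begin{blanko}{Pseudo-simplicial maps.}
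  A {\em pseudo-simplicial map} $F:X\to Y$ consists of functors $F_n$ and
  natural isomorphisms $\phi_\alpha(z):F_m(\alpha^*z)\to\alpha^*F_n(z)$, with
  $\phi_{\id}=\id$ and
  \begin{equation}\label{eq:cocycle}
  \phi_{\alpha\beta}(z)=\beta^*\phi_\alpha(z)\circ\phi_\beta(\alpha^*z).
  \end{equation}
  A $2$-cell $F\Rightarrow F'$ is a family of natural isomorphisms
  $\theta_n:F_n\Rightarrow F'_n$ with
  \begin{equation}\label{eq:cell}
  \alpha^*\theta_n(z)\circ\phi_\alpha(z)=\phi'_\alpha(z)\circ\theta_m(\alpha^*z).
  \end{equation}
  This equation also transports the structure $\phi$ along any family of
  natural isomorphisms $\theta_n$.

  For a split species $\SS$, each $\ds S_n\to\ds C_n$ is an iso-fibration. By
  transport, the groupoid of pseudo-simplicial maps $\ds R\to\ds S$ commuting
  with the projections up to a specified $2$-cell is therefore equivalent to
  the groupoid $\Map^{\mathrm{ps}}_{/\ds C}(\ds R,\ds S)$ in which the $F_n$
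  lie strictly over $\ds C_n$, and $\phi$ and $\theta$ lie over identities. Up
  to equivalence, this groupoid depends on $\ds R$ and $\ds S$ only up to
  levelwise equivalence over $\ds C$, so the choice of model in \ref{Psi} is
  immaterial here.
\end{blanko}

\begin{cor}\label{cor:weak}
  The functor $\Map(\R,\SS)\to\Map^{\mathrm{ps}}_{/\ds C}(\Psi\R,\Psi\SS)$ is
  fully faithful. It is an equivalence if $\SS$ is set-valued. The same holds
  over $\ds I$ for ordinary restriction species.
\end{cor}

\begin{proof}
  The simplicial maps form the full subgroupoid on which all $\phi_\alpha$ are
  identities. If $\SS$ is set-valued, this is the whole groupoid. Now apply
  Theorem~\ref{thm:main}.
\end{proof}

\begin{prop}\label{prop:counter}
  Let $G=\mathbb Z/2$, and let $\SS=\I\times BG$ be the constant restriction
  species whose value is the one-object groupoid $BG$. There is a CULF
  pseudo-simplicial map $\ds I\to\ds S$ over $\ds I$ that is not isomorphic to
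  any map induced by a morphism of species.
\end{prop}

\begin{proof}
  Morphisms of species $\I\to\SS$ are functors $\I\to BG$. These are all
  isomorphic, since $\I$ has an initial object. So it suffices to find two
  non-isomorphic CULF maps $\ds I\to\ds S=\ds I\times BG$ over $\ds I$.

  For $t\in G$, let $F^t_n$ be the standard inclusion
  $\ds I_n\to\ds I_n\times BG$, and put
  $$
  \phi^t_\alpha(A_\bullet)=\big(\id,\;t\cdot\#A_{\alpha(0)}\big).
  $$
  This is natural in $A_\bullet$, and \eqref{eq:cocycle} is the identity
  $$
  \#A_{\alpha\beta(0)}=\#A_{\alpha(0)}
  +\#(A_{\alpha\beta(0)}\smallsetminus A_{\alpha(0)}).
  $$
  For active $\alpha$ the constraint is trivial and the naturality square is a
  strict pullback along an iso-fibration, so $F^t$ is CULF.

  Suppose $\theta:F^0\Rightarrow F^1$ is a $2$-cell, and let $u(z)\in G$ be the
  $G$-component of $\theta_n(z)$. Take for $z\in\ds I_1$ a one-element set. Both
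  its vertices are $\varnothing\in\ds I_0$. Equation~\eqref{eq:cell} for the two
  maps $[0]\to[1]$ gives $u(z)=u(\varnothing)$ and $u(z)=1+u(\varnothing)$, a
  contradiction.
\end{proof}

The example satisfies the local finiteness assumption of \cite{GKT}, and it is
also an example over $\ds C$. In the proof of \cite[Theorem 11.4]{GKT},
naturality in convex maps is deduced from naturality in lower-set and upper-set
inclusions. That is valid when naturality is a property. Pseudo-naturality is
additional data, and different factorisations of a convex map may supply
different data. We finish by showing that this is the only obstruction.

\begin{blanko}{Restriction constraints.}
  Let $\R$ and $\SS$ be split. A morphism $f:\R\to\SS$, not necessarily split,
  induces a pseudo-simplicial map $\ds f:(x,P_\bullet)\mapsto(fx,P_\bullet)$,
  whose constraints are defined by $\iota\circ\phi_\alpha=f(\iota)$. Isomorphic
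  morphisms induce isomorphic maps. Every morphism $\R^+\to\SS^+$ is isomorphic
  to one of the form $h^+$ (\ref{plus}), so to find the essential image of
  $\Psi$ it is enough to recognise the maps $\ds f$.

  Let $F\in\Map^{\mathrm{ps}}_{/\ds C}(\ds R,\ds S)$ and $g=F_1$. For $x$ over
  $P$ and lower sets $D\subset E$, put $K=E\smallsetminus D$ and
  $z=(x,\,\varnothing\subset D\subset E\subset P)$. The {\em restriction
  constraint} of $F$ is the arrow
  $$
  c(x,D,E)=\phi_{\lambda_3}(z)^{-1}\circ\iota\circ\phi_\mu(z)
  \;:\;g(x|K)\longrightarrow gx
  $$
  of $\SS$. It lies over the inclusion $K\subset P$.
\end{blanko}

\begin{prop}\label{prop:criterion}
  The map $F$ is isomorphic to $\ds f$ for some morphism $f:\R\to\SS$ if and
  only if $c(x,D,E)$ depends only on $x$ and $E\smallsetminus D$.
\end{prop}

\begin{proof}
  For $F=\ds f$ the constraint is $f(\iota)$. By \eqref{eq:cell}, a $2$-cell
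  $\theta$ replaces $c$ by $\theta_1(x)\circ c\circ\theta_1(x|K)^{-1}$. So the
  condition is necessary, and it is invariant under isomorphism.

  Assume the condition, and write $c(x,K)$ for the constraint. Transporting $F$
  along the isomorphisms $\phi_{\lambda_n}$, we may assume that
  \eqref{eq:long} holds and that all $\phi_{\lambda_n}$ are identities. Then
  \eqref{eq:cocycle} gives $\phi_\alpha=\phi_{\alpha\lambda_m}$ as arrows of
  $\SS$, so $\phi_\gamma=\id$ for every active $\gamma$. For general
  $\alpha:[m]\to[n]$ we have $\alpha\lambda_m=\gamma\mu$, where
  $\gamma:[3]\to[n]$ is the active map $(0,\alpha(0),\alpha(m),n)$. Hence
  $\phi_\alpha(z)=\phi_\mu(\gamma^*z)$, that is,
  \begin{equation}\label{eq:c}
  \iota\circ\phi_\alpha(x,P_\bullet)
  =c\big(x,\,P_{\alpha(m)}\smallsetminus P_{\alpha(0)}\big).
  \end{equation}
  For convex subsets $L\subset K\subset P$ and isomorphisms $\sigma:x\to x'$,
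  we claim that
  \begin{align*}
  c(x,P)&=\id,\\
  g\sigma\circ c(x,K)&=c(x',\sigma K)\circ g(\sigma|K),\\
  c(x,K)\circ c(x|K,L)&=c(x,L).
  \end{align*}
  The first equation is \eqref{eq:c} for $\alpha=\id$, and the second is the
  naturality of $\phi_\mu$. For the third, write $K=E\smallsetminus D$ and
  $L=E'\smallsetminus D'$, with $D'\subset E'$ lower sets of $K$. Splicing as
  in Proposition~\ref{prop:decomp} gives the $5$-simplex
  $$
  (x,\;\varnothing\subset D\subset D\cup D'\subset D\cup E'\subset E\subset P).
  $$
  Apply \eqref{eq:cocycle} to it, with $\alpha:[3]\to[5]$ the translation by
  $1$ and $\beta=\mu$. Composing with the inclusion $(gx)|L\to gx$ and using
  \eqref{eq:commute} and \eqref{eq:c} gives the third equation.

  Now put $fx=gx$, and $f(\iota\circ\sigma)=c(x,K)\circ g\sigma$ for
  $\iota:x|K\to x$. The three equations and the composition formula in the
  proof of Proposition~\ref{prop:ff} show that $f$ is a functor over $\C$. By
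  \eqref{eq:long} and \eqref{eq:c}, we have $F=\ds f$.
\end{proof}

\begin{blanko}{Remark.}
  Requiring a unique structure on the empty set does not remove the
  obstruction. Let $\SS'$ have value $BG$ on nonempty sets and a point on the
  empty set, and compose the map $F^1$ of Proposition~\ref{prop:counter} with
  the map induced by the collapse $\SS\to\SS'$. In $P=\{a,b\}$, the two
  presentations $\{b\}\smallsetminus\varnothing$ and $P\smallsetminus\{a\}$ of
  $\{b\}$ give restriction constraints with $G$-components $0$ and $1$.
\end{blanko}

\end{document}
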